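\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\vol}{vol}

\title{A sharper explicit lower bound for the height of points\\
on a curve of $\Gm^2$ defined over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V\subset\Gm^2$ be a $\Q$-irreducible curve of degree $\omega$ which is not torsion, and put $\omega'=\max\{\omega,16\}$. We show that every non-torsion point of $V$ has height at least
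$3\cdot10^{-16}\,\omega^{-1}(\log\log\omega')^{7/2}(\log\omega')^{-9/2}$.
The exponent $9/2$ replaces the exponent $13$ in a theorem of Pontreau, and the constant is also larger. Any exponent below $3$ would improve Dobrowolski's theorem.
\end{abstract}

\section{Introduction.}

We embed $\Gm^2=\Gm^2(\Qb)$ in $\mathbb P^2$ by $\al\mapsto(1:\alpha_1:\alpha_2)$. The absolute logarithmic Weil height $h(\al)$ and the degree of a curve refer to this embedding. We write $\al^p=(\alpha_1^p,\alpha_2^p)$ and $[p]X=\{\al^p\mid\al\in X\}$. For a place $v$ we put $\|\al\|_v=\max\{1,|\alpha_1|_v,|\alpha_2|_v\}$. A curve is \emph{torsion} if it is a union of translates of subtori by torsion points. The logarithmic Mahler measure $m(G)$ of a non-zero Laurent polynomial is the mean of $\log|G|$ on the unit torus. It is additive, and it is non-negative when $G$ has integer coefficients.

Amoroso and David \cite{AD1} extended Lehmer's problem to tori of any dimension. In dimension two their conjecture reads as follows.

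\begin{conj}\label{conj}
There is $c>0$ such that $h(\al)\ge c/\omega$ whenever $\al\in\Gm^2$ has multiplicatively independent coordinates and lies on a curve of degree $\omega$ defined over $\Q$.
\end{conj}

Generalizing Dobrowolski's theorem \cite{Do}, they proved it up to a power of $\log\omega$, and in \cite{AD3} they treated all points outside the torsion subvarieties of a given variety. In dimension two their exponent is $143$. Pontreau \cite{Po} lowered it to $13$ and computed the constant.

\begin{thm}[Pontreau]\label{thmPo}
Let $V\subset\Gm^2$ be a $\Q$-irreducible curve of degree $\omega$ which is not torsion, and put $\omega'=\max\{\omega,16\}$. Every non-torsion point $\al\in V$ satisfies
$$h(\al)\ge\frac{1.2\cdot10^{-16}}{\omega}\,\frac{(\log\log\omega')^{11}}{(\log\omega')^{13}}.$$
\end{thm}

Amoroso and Viada \cite{AV} later obtained explicit bounds in every dimension $n$, with exponents polynomial in $n$. For $n=2$, Theorem~\ref{thmPo} is the best published bound known to us. Our main result improves it for every value of $\omega$.

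\begin{thm}\label{main}
Under the hypotheses of Theorem~\ref{thmPo},
$$h(\al)\ge\frac{3\cdot10^{-16}}{\omega}\,\frac{(\log\log\omega')^{7/2}}{(\log\omega')^{9/2}}.$$
\end{thm}

The theorem applies to the point $(\xi,1)$ on the curve defined by the minimal polynomial of $\xi$. A version without logarithms would therefore solve Lehmer's problem, and an exponent below $3$ would improve Dobrowolski's theorem. We do not prove Conjecture~\ref{conj}, and we do not reach the exponent $3$.

The main step is a bound in terms of the degree of the point.

\begin{thm}\label{deg}
Let $\al\in\Gm^2$ have multiplicatively independent coordinates, let $D=[\Q(\al):\Q]$, and let $\lambda\ge\max\{50,\log D\}$ be real. Then
$$h(\al)>\frac{6\cdot10^{-7}}{D^{1/2}}\,\frac{(\log\lambda)^{7/2}}{\lambda^4}.$$
\end{thm}

As in \cite{Po}, where the passage to $n$ coordinates is credited to Bilu, this gives a bound for products of heights.

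\begin{cor}\label{cor}
Let $\alpha_1,\dots,\alpha_n$ be non-zero elements of a number field of degree $D$. Suppose that, for some permutation $\sigma$, each pair $\alpha_i,\alpha_{\sigma(i)}$ is multiplicatively independent. Then
$$\big(h(\alpha_1)\cdots h(\alpha_n)\big)^{1/n}\ge\frac{5\cdot10^{-12}}{D^{1/2}}(\log3D)^{-4}.$$
\end{cor}

The corresponding bound in \cite{Po} is $2\cdot10^{-21}D^{-1/2}(\log3D)^{-13}$. For $n=2$ the product bound of \cite{AV} gives the exponent $18$.

\section{Outline of the proof.}

Let $X$ be the Galois orbit of a point $\al$ of very small height, and put $\ell=\lambda/\log\lambda$. Let $Y$ be the union of the orbits $[p]X$ for about $2\ell^3$ primes $p$, so that $Y$ has about $2\ell^3D$ points.

The proof in \cite{Po} takes one auxiliary polynomial and extrapolates twice, to the points $\al^{pq}$. We extrapolate only once, but we use the whole lattice of auxiliary polynomials. A determinant shows that $Y$ imposes at most $\ell^3D$ conditions on polynomials of a certain large degree. Hence half of $Y$ lies on a curve of small degree. The tools for this are in Section~\ref{prelim}. Determinants were introduced into Dobrowolski's method by Cantor and Straus \cite{CS}, and the use of an inequality for a Hilbert function follows \cite{AV}.

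It remains to see that a curve of small degree cannot contain so many points of small height. For translates of subtori this follows from Dobrowolski's theorem. For the other components we use an absolute lower bound for the Mahler measure of their equations, which bounds the number of their small points. These estimates are in Section~\ref{explicit}.

In Section~\ref{proof} we deduce Theorem~\ref{deg}. The same count, applied to $V$, gives $D\ll\omega^2\log\omega'$, and Theorem~\ref{main} follows.

\section{Preliminary results.}\label{prelim}

For a finite Galois-stable set $Y\subset\Gm^2$, let $\Hc(Y,L)$ be the codimension in $\Q[x,y]_{\le L}$ of the space of polynomials vanishing on $Y$. It is non-decreasing in $Y$ and in $L$.

\subsection{Exceptional primes.}

Call a prime $p$ \emph{exceptional} for a Galois orbit $X$ if $\be\mapsto\be^p$ is not injective on $X$. The next lemma is classical \cite{Do,AD1}.

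\begin{lem}\label{exc}
An orbit with $D$ elements has at most $\log D/\log2$ exceptional primes.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_k$ be exceptional. By transitivity, each point of $X$ can be moved inside $X$ by a torsion point of order $p_i$. Start from $\al\in X$ and make one such move for each $i$ in a subset $I$ of $\{1,\dots,k\}$. The quotient of the final point by $\al$ has order $\prod_{i\in I}p_i$. Hence $2^k\le D$.
\end{proof}

We shall also use the estimate \cite[Corollary 3]{RS}
\begin{equation}\label{primes}
\pi(2z)-\pi(z)>\frac{3z}{5\log z}\qquad(z\ge21).
\end{equation}

\subsection{The lattice of auxiliary functions.}

We give $\R[x,y]_{\le L}$ the Euclidean norm of the coefficients. Its dimension is at most $(L+1)^2$. For a subgroup $\Lambda$ of $\Z[x,y]_{\le L}$, let $\vol\Lambda$ be its covolume in its real span, with $\vol\{0\}=1$. Gram determinants are integers, so $\vol\Lambda\ge1$.

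\begin{lem}\label{lattice}
Let $S\subset\Gm^2$ be a finite Galois-stable set of points of height at most $\theta$, and let $L,T$ be positive integers. Let $\Lambda$ be the group of $F\in\Z[x,y]_{\le L}$ vanishing to order at least $T$ on $S$, and let $r$ be its corank. Then
$$r\le\tfrac12T(T+1)|S|,\qquad\log\vol\Lambda\le r\big(T\log(L+1)+L\theta\big).$$
\end{lem}

\begin{proof}
The group $\Lambda$ is cut out by the linear forms with coefficient vectors
$$\Big(\tbinom ia\tbinom jb\beta_1^{i-a}\beta_2^{j-b}\Big)_{i+j\le L},\qquad\be\in S,\quad a+b<T.$$
Counting them gives the bound for $r$. At an infinite place such a vector has Euclidean norm at most $(L+1)^T\|\be\|_v^L$. At a finite place it has sup norm at most $\|\be\|_v^L$. Its height for these norms is thus at most $T\log(L+1)+L\theta$.

Now $\log\vol\Lambda$ is the height of the subspace $\Lambda\otimes\Qb$. By duality it equals the height of the span of the forms, and by Hadamard's inequality this is at most the sum of the heights of $r$ independent forms; see \cite[\S\S2.8--2.9]{BG}.
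\end{proof}

\subsection{Extrapolation.}

We need Amoroso and David's version of Dobrowolski's congruence (\cite[Th\'eor\`eme 2.2]{AD3}, also stated in \cite[\S3.3]{Po}). If $F\in\Z[x,y]_{\le L}$ vanishes to order at least $T$ at $\al$, then for every prime $p$ and every place $v\mid p$, normalized by $|p|_v=1/p$,
\begin{equation}\label{key}
|F(\al^p)|_v\le|p|_v^T\,\|\al^p\|_v^L.
\end{equation}
At the other finite places \eqref{key} is trivial.

\begin{prop}\label{rank}
Let $X$ be the Galois orbit of $\al\in\Gm^2$ and let $D=|X|$. Let $\Pc$ be a set of primes in $[P/2,P]$ and put $Y=\bigcup_{p\in\Pc}[p]X$. Let $L,T$ be positive integers such that
$$\eta:=T\log(P/2)-\log(L+1)-LPh(\al)>0.$$
Then
$$\Hc(Y,L)\le\frac{DT(T+1)}2\Big(1+\frac{T\log(L+1)+Lh(\al)}{\eta}\Big).$$
\end{prop}

\begin{proof}
Take $\Lambda$ and $r$ from Lemma~\ref{lattice} with $S=X$. Let $\Lambda'$ consist of the elements of $\Lambda$ vanishing on $Y$. The group $\Lambda/\Lambda'$ is free, say of rank $n$, and $\Hc(Y,L)\le r+n$. By the lemma it suffices to prove $n\eta\le\log\vol\Lambda$. We may assume $n\ge1$.

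Let $F_1,\dots,F_n\in\Lambda$ lift a basis of $\Lambda/\Lambda'$. As functions on $Y$ they are independent over $\Q$, and hence over $\Qb$ because $Y$ is Galois-stable. So there are points $\be_j\in[p_j]X$, with $p_j\in\Pc$, such that
$$W:=\det\big(F_i(\be_j)\big)_{1\le i,j\le n}\ne0.$$
At a finite place, \eqref{key} gives $|W|_v\le\prod_j|p_j|_v^T\|\be_j\|_v^L$.

At an infinite place we may replace the $F_i$ by their projections orthogonal to $\Lambda'$ without changing $W$. These projections span a parallelotope of volume $\vol\Lambda/\vol\Lambda'\le\vol\Lambda$. Evaluation at $\be_j$ has norm at most $(L+1)\|\be_j\|_v^L$. Hadamard's inequality therefore gives
$$|W|_v\le\vol\Lambda\cdot\prod_j(L+1)\|\be_j\|_v^L.$$
By the product formula,
$$0\le\log\vol\Lambda+\sum_j\big(\log(L+1)+Lp_jh(\al)-T\log p_j\big)\le\log\vol\Lambda-n\eta.\qedhere$$
\end{proof}

\subsection{A zero lemma.}

A plane set which imposes few conditions lies mostly on a curve. Much finer statements are due to Davis \cite{Da}, but the following is enough here.

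\begin{lem}\label{zero}
Let $Y\subset\Gm^2$ be finite and Galois-stable. Let $L>0$ be even, and suppose that $\Hc:=\Hc(Y,L)\le L^2/8$. Then some non-zero $G_0\in\Z[x,y]$ of degree at most $4\Hc/L$ vanishes at all but at most $\Hc$ points of $Y$.
\end{lem}

\begin{proof}
Put $M=L/2$, and let $U$ be the space of elements of $\Q[x,y]_{\le M}$ vanishing on $Y$. Its codimension is at most $\Hc\le M^2/2$, so $U\ne0$. Let $G_0$ be the greatest common divisor of its elements, and let $\delta\le M$ be the degree of $G_0$. Then
$$\Hc\ge\binom{M+2}2-\binom{M-\delta+2}2\ge\frac{\delta M}2,$$
which is the required bound for $\delta$.

Let $Y'$ be the set of points of $Y$ where $G_0\ne0$, and suppose it is not empty. The space $G_0^{-1}U$ has no common factor, so it contains two coprime polynomials. Thus $Y'$ lies in a complete intersection of two plane curves of degrees $d_1,d_2\le M$. By the Koszul resolution, such a scheme imposes independent conditions in every degree $\ge d_1+d_2-2$. Hence $|Y'|=\Hc(Y',L)\le\Hc$.
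\end{proof}

\section{Explicit versions of some lower bounds.}\label{explicit}

Let $C\subset\Gm^2$ be a $\Q$-irreducible curve, with irreducible equation $G\in\Z[x,y]$. We call $C$ \emph{degenerate} if the Newton polygon of $G$ is a segment. This happens exactly when one, and hence each, of its geometric components is a translate of a subtorus.

\subsection{A lower bound for curves.}

\begin{prop}\label{mahler}
If $C$ is not degenerate, then $m(G)>3\cdot10^{-6}$.
\end{prop}

Bounds with a logarithmic loss in the degree are in \cite{AD2,Po}, and an absolute bound is a case of a conjecture in \cite{AD4}. The proposition is only a tool for us, and we claim no priority for it or for its method. We give a full proof because we need the constant.

The principle is that of Ullmo \cite{Ul} and Zhang \cite{Zh}: small height forces two measures to be close, while geometry keeps them apart. We measure their distance with the Dirichlet norm, as in \cite{FR}. The geometric tools are the Ronkin function and the logarithmic Gauss map, for which see \cite{PR,Mi}.

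Let $\Sigma$ be the compact Riemann surface, possibly disconnected, obtained by normalizing the closure of $C$. Let $\mu$ and $\nu$ be the pull-backs to $\Sigma$, by $x$ and by $y$, of the Haar probability measure of the unit circle. For a smooth real function $\phi$ on $\Sigma$ put $\Dc(\phi)=\frac1{2\pi}\int_\Sigma|\nabla\phi|^2$. This integral is conformally invariant.

\begin{lem}\label{hodge}
Suppose that $\deg_xG=\deg_yG$. If $\phi$ is invariant under complex conjugation, then
$$\Big(\int\phi\,d\mu-\int\phi\,d\nu\Big)^2\le2\,m(G)\,\Dc(\phi).$$
\end{lem}

\begin{proof}
We use the Hodge index theorem of Faltings and Hriljac \cite{Fa,Hr}: on an arithmetic surface, a hermitian line bundle of degree zero on the generic fibre has self-intersection $\le0$. It remains valid for differences of continuous semipositive metrics \cite{YZ}.

Let $\overline L_x,\overline L_y$ be the two pull-backs to $\mathbb P^1_\Z\times\mathbb P^1_\Z$ of $\mathcal O(1)$ with the metric defining the Weil height. All their triple intersection numbers vanish. So the intersection number of two of them, $\overline A$ and $\overline B$, on the horizontal divisor $G=0$ is $\int\log\|G\|\,c_1(\overline A)c_1(\overline B)$; see \cite{Ma}. On this divisor we get
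$$\overline L_x^2=\overline L_y^2=0,\qquad\overline L_x\cdot\overline L_y=m(G).$$

View the normalization of $C$ as a geometrically connected curve over its field of constants. By hypothesis $L_x-L_y$ has degree zero on it. For $z\in\R$, multiply the metric of $\overline L_x-\overline L_y$ by $e^{-z\phi}$. The index theorem gives
$$-2m(G)+2z\int\phi\,d(\mu-\nu)-z^2\Dc(\phi)\le0.$$
Since this holds for every $z$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mahler}]
Suppose that $m(G)\le3\cdot10^{-6}$.

\medskip\noindent\emph{Choice of coordinates.}
Let $\Pi$ be the Newton polygon of $G$. Put $R_0(w)=\max_{k\in\Pi}w\cdot k$ and $\|w\|=R_0(w)+R_0(-w)$. Since $C$ is not degenerate, this width is a norm on $\R^2$. It takes rational values on $\Q^2$.

By continuity there are vectors $w_1,w_2$ of norm one with $\|w_1+w_2\|=\|w_1-w_2\|=:b$. They are independent. Replacing them by $(w_1\pm w_2)/b$ changes $b$ into $2/b$, so we may assume $b\ge\sqrt2$. After a small perturbation, $w_1$ and $w_2$ are rational, have norm one, are orthogonal to no edge of $\Pi$, and satisfy $\|w_1+w_2\|+\|w_1-w_2\|\ge2.8$.

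Multiply $w_1,w_2$ by a common denominator. In $G$, replace the monomial of exponent $k$ by $x^{w_1\cdot k}y^{w_2\cdot k}$. This pulls $C$ back by an isogeny and preserves the Mahler measure. The geometric components of the new curve are permuted transitively by Galois conjugation and by translations in the kernel. They therefore have the same Newton polygon up to translation. So an irreducible factor over $\Z$ has a polygon homothetic to that of the whole curve, and its measure is at most $m(G)$. Replacing $G$ by such a factor, we may assume that $\Pi$ has no horizontal or vertical edge and that
$$\deg_xG=\deg_yG=d,\qquad\|(1,1)\|+\|(1,-1)\|\ge2.8\,d,\qquad m:=m(G)\le3\cdot10^{-6}.$$

Let $(a_j,b_j)$ be the outer normal to the $j$-th edge of $\Pi$, with the same length as that edge. Then $a_jb_j\ne0$ and $\|(t,u)\|=\frac12\sum_j|a_ju-b_jt|$. Hence
\begin{equation}\label{edges}
\sum_j|a_j|=\sum_j|b_j|=2d,\qquad\sum_j\big||a_j|-|b_j|\big|\ge1.6\,d.
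\end{equation}

\medskip\noindent\emph{The test function.}
Put
$$\gamma=\frac{d\log y}{d\log x}=-\frac{xG_x}{yG_y},\qquad\psi(z)=\frac{1-|z|^2}{1+|z|^2},\qquad\phi=\psi\circ\gamma.$$
By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, the map $\gamma:\Sigma\to\mathbb P^1(\mathbb C)$ has degree at most $2d^2$. The function $\psi$ is a coordinate function on the unit sphere, so its Dirichlet integral is $8\pi/3$. Thus
\begin{equation}\label{energy}
\Dc(\phi)\le\tfrac83d^2.
\end{equation}
Differences of values of $\psi$ are at most the chordal distance. In particular
\begin{equation}\label{chord}
|\psi(z)-\psi(s)|^2\le\frac{4|z-s|^2}{1+s^2}\qquad(z\in\mathbb C,\ s\in\R).
\end{equation}

\medskip\noindent\emph{Slices.}
Let $\mu_t$ be the pull-back by $x$ of the Haar probability measure of the circle $|x|=e^t$. It has mass $d$, and $\mu_0=\mu$. In the local coordinate $\log x=t+i\vartheta$ we have $d\mu_t\,dt=\frac1{2\pi}d\vartheta\,dt$. Since $\Pi$ has no horizontal edge, $y$ has no zero or pole where $x\ne0,\infty$. For $t\neq0$ consider the function $s=\log|y|/t$.

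The Ronkin function $R(t,u)=m\big(G(e^tx,e^uy)\big)$ is convex and satisfies
\begin{equation}\label{ronkin}
0\le R-R_0\le m.
\end{equation}
Indeed, the Mahler measure is at least the logarithm of the modulus of any vertex coefficient, and the vertex coefficients of $G$ are non-zero integers. This gives the lower bound. As $R-R_0$ is bounded, convexity gives $R(w)\le R(0)+R_0(w)$, which is the upper bound.

Fix $t\ne0$. By Jensen's formula, $\partial_u^2R(t,\cdot)$ is the image of $\mu_t$ under $\log|y|$. The measure $\partial_u^2R_0(t,\cdot)$ has mass $|a_j|$ at $u=tb_j/a_j$ for each $j$ with $a_jt>0$. The function $R-R_0-m/2$ is at most $m/2$ in modulus, and it is constant in $u$ near $+\infty$ and near $-\infty$. Let $f\in C^2(\R)$ have $f''$ integrable. Two integrations by parts give
\begin{equation}\label{slice}
\Big|\int f(s)\,d\mu_t-\sum_{a_jt>0}|a_j|f(b_j/a_j)\Big|
\le\frac m{2|t|}\Big(\int_\R|f''|+|f'(+\infty)|+|f'(-\infty)|\Big).
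\end{equation}
For $f=\psi|_\R$ the right side is $3\sqrt3\,m/(2|t|)\le2.6\,m/|t|$.

\medskip\noindent\emph{Comparison of $\gamma$ with $s$.}
Let $g$ be a primitive of $\arctan$, and put $\Theta(t)=|t|\int g(s)\,d\mu_t$. The functions $t$ and $\log|y|$ are harmonic. So in the coordinate $t+i\vartheta$, the Laplacian of $|t|g(s)$ is
$$\frac{g''(s)}{|t|}\,\big|\nabla\log|y|-s\nabla t\big|^2=\frac{|\gamma-s|^2}{|t|(1+s^2)}.$$
Green's formula on $\Sigma$ now gives, as distributions on $t\neq0$,
$$|t|\,\Theta''(t)=\int\frac{|\gamma-s|^2}{1+s^2}\,d\mu_t.$$
By \eqref{slice}, on $t>0$ the function $\Theta$ is the sum of a linear function and a function $\varepsilon$ with $|\varepsilon|\le\pi m$. As $\varepsilon$ is convex and bounded, $\varepsilon'(+\infty)=0$, and
$$\int_0^\infty t\,\Theta''(t)\,dt=\varepsilon(0^+)-\varepsilon(+\infty)\le2\pi m.$$
The same argument applies on $t<0$. With \eqref{chord} we obtain
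\begin{equation}\label{radial}
\int_\R\int|\phi-\psi(s)|^2\,d\mu_t\,dt\le16\pi m.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Put $\Phi(t)=\int\phi\,d\mu_t$ and $\tau=1/(200d)$. Let $\overline\Phi$ be the mean of $\Phi$ on the set $\tau\le|t|\le2\tau$. By \eqref{slice}, \eqref{radial} and the Cauchy--Schwarz inequality,
$$\Big|\overline\Phi-\frac12\sum_j|a_j|\psi(b_j/a_j)\Big|\le\frac{2.6\,m}\tau+\Big(\frac{8\pi md}\tau\Big)^{1/2}\le0.1244\,d.$$
The function $\Phi$ is continuous, and $\Phi'(t)=\int\partial_t\phi\,d\mu_t$ for all but finitely many $t$. Hence $\int_\R|\Phi'|^2\le d\,\Dc(\phi)$. By \eqref{energy},
$$|\overline\Phi-\Phi(0)|\le\frac12\int_{-2\tau}^{2\tau}|\Phi'|\le\big(\tau d\,\Dc(\phi)\big)^{1/2}\le0.1155\,d.$$
So $\int\phi\,d\mu$ is within $0.24\,d$ of $\frac12\sum_j|a_j|\psi(b_j/a_j)$. Exchanging $x$ and $y$, and using $\psi(1/z)=-\psi(z)$, we see that $\int\phi\,d\nu$ is within $0.24\,d$ of $\frac12\sum_j|b_j|\psi(b_j/a_j)$.

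Write $c_j=|a_j|+|b_j|$ and $\big||a_j|-|b_j|\big|=q_jc_j$. For $0\le q\le1$ we have
$$q-\frac{2q^2}{1+q^2}\le q(1-q)^2\le\frac4{27}.$$
Therefore \eqref{edges} gives
$$\frac12\sum_j(|a_j|-|b_j|)\,\psi(b_j/a_j)=\frac12\sum_jc_j\frac{2q_j^2}{1+q_j^2}\ge\frac12\Big(1.6-\frac{16}{27}\Big)d>\frac d2.$$
It follows that $\int\phi\,d\mu-\int\phi\,d\nu>0.02\,d$. But Lemma~\ref{hodge} and \eqref{energy} bound this difference by $(16m/3)^{1/2}d\le0.004\,d$, a contradiction.
\end{proof}

\subsection{The number of small points on a curve.}

\begin{prop}\label{count}
Let $C$ be a non-degenerate $\Q$-irreducible curve of degree $\delta$. Let $S\subset C$ be a Galois-stable set of $N\ge1$ points, each of height at most $10^{-7}/\delta$. Then
$$N\le10^7\,\delta^2\max\{1,\log N\}.$$
\end{prop}

\begin{proof}
We may assume $N\ge100\,\delta^2$. Put $\theta=10^{-7}/\delta$, $L=N^2$ and $T=\delta N$. Apply Lemma~\ref{lattice} with order of vanishing $2T$. The dimension $n$ of $\R[x,y]_{\le L}$ is at least $N^4/2$, and $r\le NT(2T+1)$. Hence
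$$\frac rn\le4.02\,\frac{\delta^2}N,\qquad\frac r{n-r}\le4.2\,\frac{\delta^2}N.$$
By Minkowski's theorem there is a non-zero $F\in\Lambda$ of norm at most $(n-r)^{1/2}(\vol\Lambda)^{1/(n-r)}$. Since $m(F)$ is at most the logarithm of this norm,
$$m(F)\le\log(L+1)+4.2\,\frac{\delta^2}N\big(2T\log(L+1)+L\theta\big).$$

Each partial derivative of $F$ of order less than $T$ vanishes on $S$ to order greater than $T$. As $NT=\delta L$, B\'ezout's theorem shows that it vanishes on $C$. Thus $G^T$ divides $F$ in $\Z[x,y]$, and $Tm(G)\le m(F)$. Proposition~\ref{mahler} now gives
$$3\cdot10^{-6}<9.4\,\frac{\delta^2}N\log(N^2+1)+4.2\,\delta\theta\le19\,\frac{\delta^2\log N}N+4.2\cdot10^{-7},$$
and the result follows.
\end{proof}

\subsection{Bounds in dimension one.}

Let $\xi\ne0$ be an algebraic number of degree $n$ which is not a root of unity. If $n=1$ then $h(\xi)\ge\log2$. If $n\ge2$, Voutier \cite{Vo} proved that
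\begin{equation}\label{voutier}
n\,h(\xi)\ge\frac14\Big(\frac{\log\log n}{\log n}\Big)^3
\qquad\text{and}\qquad n\,h(\xi)\ge\frac2{(\log3n)^3}.
\end{equation}
If $k$ is a cyclotomic field and $n'=[k(\xi):\Q]\ge2$, then by \cite[Proposition 4.3]{Po}
\begin{equation}\label{cyclo}
[k(\xi):k]\,h(\xi)\ge10^{-3}\Big(\frac{\log\log n'}{\log n'}\Big)^3.
\end{equation}

From now on $\lambda\ge50$ and $\ell=\lambda/\log\lambda$, so that $\ell>12.7$. The function $z/\log z$ increases for $z\ge e$. Treating degrees below $16$ by the second inequality of \eqref{voutier}, we obtain
\begin{align}
n\,h(\xi)&\ge\tfrac14\ell^{-3}&&\text{if }n\le e^\lambda,\label{d1}\\
[k(\xi):k]\,h(\xi)&\ge10^{-3}\ell^{-3}&&\text{if }[k(\xi):\Q]\le e^\lambda.\label{d2}
\end{align}

Part (b) of the next lemma is Pontreau's argument for points on a torsion curve.

\begin{lem}\label{dimone}
Let $C$ be a $\Q$-irreducible curve of degree $\delta$ which is not torsion. Let $\be\in C$ be a non-torsion point of degree $D$.
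\begin{enumerate}
\item[(a)] If $C$ is degenerate and $\min\{\delta,D\}\le e^\lambda$, then $\delta\,h(\be)\ge\frac14\ell^{-3}$.
\item[(b)] If $C$ is not degenerate, $D\le e^\lambda$, and the coordinates of $\be$ are multiplicatively dependent, then $\delta\,h(\be)\ge5\cdot10^{-4}\ell^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The equation of $C$ has the form $B^nE(A/B)$, where $A,B$ are coprime monomials and $E$ is an irreducible integer polynomial of degree $n$. It is not cyclotomic, because $C$ is not torsion. With $\kappa=\max\{\deg A,\deg B\}$ we have $\delta=n\kappa$. The number $\xi=A(\be)/B(\be)$ is a root of $E$. Hence $n\le\min\{\delta,D\}$, and $h(\xi)\le\kappa h(\be)$. Now apply \eqref{d1}.

(b) After a change of basis of $\Z^2$ we can write $\be=(\zeta^{k_1}\xi^{n_1},\zeta^{k_2}\xi^{n_2})$. Here $\zeta$ is a root of unity, $\xi$ is not, and $\Q(\zeta,\xi)=\Q(\be)$. Put $M=\max\{|n_1|,|n_2|\}\ge1$, so that $h(\be)\ge Mh(\xi)$. The Laurent polynomial $G(\zeta^{k_1}z^{n_1},\zeta^{k_2}z^{n_2})$ is non-zero, because $C$ contains no translate of a one-dimensional subtorus. It vanishes at $\xi$ and its exponents lie in $[-\delta M,\delta M]$. Hence $[\Q(\zeta,\xi):\Q(\zeta)]\le2\delta M$, and \eqref{d2} applies.
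\end{proof}

\section{Proof of the main theorem.}\label{proof}

We first prove Theorem~\ref{deg}. Let $X$ be the Galois orbit of $\al$, and put $h=h(\al)>0$.

\subsection{Choice of parameters.}

Set
$$T=\lfloor\ell\rfloor,\qquad P=30\,\ell^3\log\lambda,\qquad Q=(\lambda\ell^3D)^{1/2},$$
and choose an even integer $L$ with
$$1.5\cdot10^4\,Q\le L\le1.6\cdot10^4\,Q.$$
Suppose that Theorem~\ref{deg} fails for $\al$. This means exactly that
\begin{equation}\label{small}
PQh\le1.8\cdot10^{-5}\lambda.
\end{equation}

For $\lambda\ge50$ we have $15<(\log\lambda)^2\le3\lambda^{1/2}$. Therefore
\begin{equation}\label{par1}
\lambda^{5/2}\le P/2\le\lambda^3.
\end{equation}
Also $Q\le\lambda^2e^{\lambda/2}$ and $2\cdot10^4\lambda^2\le e^{\lambda/2}$. Together with $\lambda\ge50$ and \eqref{small}, this gives
\begin{equation}\label{par2}
\log(L+1)\le\lambda,\qquad\log(3\ell^3)\le0.2\,\lambda,\qquad T\ge0.92\,\ell,\qquad LPh\le0.3\,\lambda.
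\end{equation}

By \eqref{primes} and \eqref{par1}, there are more than $3\ell^3$ primes in $[P/2,P]$. By Lemma~\ref{exc}, at most $\lambda/\log2<\ell^3-1$ of them are exceptional for $X$. Choose a set $\Pc$ of $\lceil2\ell^3\rceil$ others, and put $Y=\bigcup_{p\in\Pc}[p]X$. The points of $[p]X$ have height $ph$, so these orbits are disjoint. Thus
\begin{equation}\label{sizeY}
|Y|\ge2\ell^3D,\qquad\log|Y|\le1.2\,\lambda.
\end{equation}

\subsection{Extrapolation.}

By \eqref{par1} and \eqref{par2}, the number $\eta$ of Proposition~\ref{rank} satisfies
$$\eta\ge2.3\,\lambda-\lambda-0.3\,\lambda=\lambda.$$
Consequently
$$\Hc(Y,L)\le\tfrac12DT(T+1)(T+2)\le\ell^3D=Q^2/\lambda.$$
This is less than $L^2/8$. By Lemma~\ref{zero} and \eqref{sizeY}, there is a curve $Z\subset\Gm^2$ defined over $\Q$ such that
\begin{equation}\label{Z}
|Y\cap Z|\ge\ell^3D,\qquad\delta:=\deg Z\le\frac{4Q^2}{\lambda L}\le2.7\cdot10^{-4}\,\frac Q\lambda.
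\end{equation}
All points of $Y$ have height at most $Ph$, and \eqref{small} gives
\begin{equation}\label{Zsmall}
\delta Ph\le10^{-7}.
\end{equation}

\subsection{Conclusion.}

Let $Z_i$ be the $\Q$-irreducible components of $Z$ which meet $Y$, and let $\delta_i$ be their degrees. None of them is torsion, since the points of $Y$ have multiplicatively independent coordinates.

\subsubsection{The degenerate components.}

On a degenerate component $Z_i$, some non-trivial character $\chi$ of $\Gm^2$ takes all its values in one Galois orbit. On $[p]X$ the values of $\chi$ have height $p\,h(\chi(\al))$, and $h(\chi(\al))>0$. So $Z_i$ meets only one of the orbits $[p]X$, and it contains at most $D$ points of $Y$.

By Lemma~\ref{dimone}(a), such a component satisfies $\delta_iPh\ge\frac14\ell^{-3}$. By \eqref{Zsmall} there are at most $4\cdot10^{-7}\ell^3$ of them. Together they contain at most $4\cdot10^{-7}\ell^3D$ points of $Y$.

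\subsubsection{The other components.}

By \eqref{Zsmall}, Proposition~\ref{count} applies to $Y\cap Z_i$ for each non-degenerate $Z_i$. By \eqref{sizeY} and \eqref{Z}, the number of points of $Y$ on these components is at most
$$1.2\cdot10^7\lambda\sum_i\delta_i^2\le1.2\cdot10^7\,(2.7\cdot10^{-4})^2\,\frac{Q^2}\lambda<0.9\,\ell^3D.$$
Altogether $|Y\cap Z|<\ell^3D$, contradicting \eqref{Z}. This proves Theorem~\ref{deg}.\qed

\subsubsection{End of the proof of Theorem~\ref{main}.}

Let $V$ and $\al$ be as in the theorem. Put $D=[\Q(\al):\Q]$ and $\lambda=19\log\omega'>50$. Since $19^{9/2}<6\cdot10^5$ and $\log\lambda\ge\log\log\omega'$, it is enough to prove
\begin{equation}\label{goal}
\omega\,h(\al)\ge1.8\cdot10^{-10}\,\frac{(\log\lambda)^{7/2}}{\lambda^{9/2}}=1.8\cdot10^{-10}\,\lambda^{-1}\ell^{-7/2}.
\end{equation}
If $V$ is degenerate, this follows from Lemma~\ref{dimone}(a). It is also clear if $\omega\,h(\al)>10^{-7}$.

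In the remaining case we apply Proposition~\ref{count} to the orbit of $\al$ on $V$, and get
$$D\le10^7\omega^2\max\{1,\log D\}.$$
As $\max\{1,\log D\}\le D^{1/2}$, this implies $D\le10^{14}\omega^4\le(\omega')^{16}$. Hence $\log D\le\lambda$, and so
$$D\le10^7\omega^2\lambda.$$
If the coordinates of $\al$ are multiplicatively dependent, \eqref{goal} follows from Lemma~\ref{dimone}(b). Otherwise Theorem~\ref{deg} gives
$$h(\al)>\frac{6\cdot10^{-7}}{(10^7\omega^2\lambda)^{1/2}}\,\frac{(\log\lambda)^{7/2}}{\lambda^4},$$
which again implies \eqref{goal}.\qed

\section{Proof of Corollary~\ref{cor}.}

It suffices to treat two multiplicatively independent numbers, since the inequalities for the pairs $\alpha_i,\alpha_{\sigma(i)}$ can then be multiplied together. We balance the two heights by extracting a root, as in \cite{AD1,Po}.

Write $h_i=h(\alpha_i)$. We may assume $h_1\le h_2$ and $Dh_1h_2\le1$. By \eqref{voutier}, or directly if $\alpha_1\in\Q$, we have $h_1\ge1/(3D^2)$. Put $A=\lceil h_2/h_1\rceil$ and $\be=(\alpha_1,\alpha_2^{1/A})$, for any choice of the root. The coordinates of $\be$ are multiplicatively independent, $h(\be)\le2h_1$, and
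$$[\Q(\be):\Q]\le AD\le\frac{2Dh_2}{h_1}\le\frac2{h_1^2}\le(3D)^4.$$
So Theorem~\ref{deg} applies to $\be$ with $\lambda=46\log3D>50$. Since $(\log\lambda)^{7/2}>118$, it gives
$$2h_1>6\cdot10^{-7}\Big(\frac{h_1}{2Dh_2}\Big)^{1/2}\frac{118}{(46\log3D)^4}.$$
Hence $(h_1h_2)^{1/2}>5\cdot10^{-12}D^{-1/2}(\log3D)^{-4}$.\qed

\end{document}
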